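# Paramodular cusp forms of weight two and general level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the paramodular cusp forms of weight two for every level $N\le 353$, and those in the Fricke minus space for every level $N\le 706$. No assumption is made on the factorization of $N$. The first five levels with a nonlift are $249$, $277$, $295$, $349$ and $353$. The first six levels with a minus form are $587$ and the doubles of these five. The upper bounds are proved by hand, by counting the zeros that a leading Fourier–Jacobi coefficient is forced to have at torsion points.

## §1. Introduction.

The Paramodular Conjecture of A. Brumer and K. Kramer [BK] attaches a cusp form of weight two to each abelian surface over $\mathbb Q$ with conductor $N$ and endomorphism ring $\mathbb Z$. The form should not be a Gritsenko lift, and it should be automorphic for the group

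$$K(N)=\operatorname{Sp}_2(\mathbb Q)\cap\begin{pmatrix} *&*&*/N&*\\ N*&*&*&*\\ N*&N*&*&N*\\ N*&*&*&*\end{pmatrix},\qquad *\in\mathbb Z .$$

Write $S_2^2(K(N))$ for the cusp forms of degree two and weight two, and $S_2^2(K(N))^{\pm}$ for the eigenspaces of the Fricke involution. C. Poor and D. Yuen [PY] proved that the lifts span $S_2^2(K(p))$ for all primes $p<600$ other than $277$, $349$, $353$, $389$, $461$, $523$ and $587$. We remove the hypothesis that the level is prime, in the following ranges.

**1.1 Theorem.** *Let $N\le 353$. If $N\in\{249,277,295,349,353\}$, the Gritsenko lifts have codimension one in $S_2^2(K(N))$. For every other $N$ they span $S_2^2(K(N))$.*

**1.2 Theorem.** *Let $N\le 706$. If $N\in\{498,554,587,590,698,706\}$, then $S_2^2(K(N))^-$ has dimension one. For every other $N$ it is zero. At the five even levels the space consists of oldforms.*

Thus, for the minus space, the classification of [PY] extends to all levels below $600$ and beyond. It includes the seventeen primes from $601$ to $701$.

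Composite levels have been studied by machine. J. Breeding, Poor and Yuen [BPY] treated all $N\le 60$. Poor, J. Shurman and Yuen [PSY1] treated squarefree $N<300$. A. Booker and A. Sutherland [BS] report, from a communication of Yuen, that the tabulation was complete through level $251$. Their own work enumerates, under standard conjectures, the $L$-functions of abelian surfaces of conductor at most $1500$. That search concerns integral coefficients obeying the Weil bounds, so it does not bound $\dim S_2^2(K(N))$. Theorems 1.1 and 1.2 also exclude eigenforms with irrational eigenvalues.

Our contribution is the upper bounds. The existence of nonlifts is quoted: from [PY] for $277$, from [PSY1] for $249$ and $295$, from [PSY2] for $349$ and $353$, and from [GPY] for the minus form of level $587$.

The computations in [PY] and [PSY1] rest on spanning spaces of weight four. We span no spaces. A nonlift yields a Jacobi form none of whose Fourier indices, viewed as binary quadratic forms, represents $1$. We call such a Jacobi form *nonprincipal*, and we deduce both theorems from the following one.

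**1.3 Theorem.** *Let $M\le 706$. The nonprincipal forms in $J_{2,M}^{\rm cusp}$ make up a space of dimension at most one if $M\in\{498,554,587,590,698,706\}$, and of dimension zero otherwise.*

The idea of restricting a Jacobi form to torsion points, applying the valence formula and counting zeros is due to H. Aoki [A]; see also [AIP, §4]. The order function that we use is that of V. Gritsenko, N. Skoruppa and D. Zagier [GSZ]. We add three things. We count the zeros with multiplicity, using a congruence for the order at each cusp. We observe that each forced zero lengthens an edge of the Newton polygon, which often forces further zeros. Finally, for four indices we use the fact that $X_1(15)$ has genus one.

One would like Theorem 1.1 for all $N<600$, with a longer list of exceptions. We fall short of this, because we were unable to exclude $M=708$ in Theorem 1.3.

Section 3 passes from paramodular forms to Jacobi forms. Section 4 contains the inequalities and section 5 evaluates them. The theorems are proved in section 6. The finite verification is printed in full in the Appendix.

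## §2. Notation.

Set $e(z)=e^{2\pi iz}$, $q=e(\tau)$ and $\zeta=e(z)$, and let $\mathcal H_1$ be the upper half plane. Euler's function is $\varphi$. The number of points of exact order $h$ in $(\mathbb Q/\mathbb Z)^2$ is

$$P(h)=h^2\prod_{p\mid h}(1-p^{-2}).$$

Fractions $a/d$ are in lowest terms with $d\ge1$.

For Jacobi forms we refer to [EZ]. Let $\phi=\sum c(n,r)q^n\zeta^r\in J_{2,M}^{\rm cusp}$. We identify $(n,r)$ with the form $T(x,y)=nx^2+rxy+My^2$. The support of $\phi$ consists of positive definite forms, and $c(n,r)$ depends only on $4nM-r^2$ and on $\pm r$ modulo $2M$. For $\phi\ne0$ define

$$t(a/d)=\min_{T\in\operatorname{supp}\phi}T(d,a),\qquad s(d)=\frac1d\sum_{a\in(\mathbb Z/d)^\times}t(a/d),\qquad V(h)=\sum_{d\mid h}\varphi(h/d)\,s(d).$$

In the notation of [GSZ], $t(a/d)=d^2\operatorname{ord}(\phi,a/d)$. This positive integer depends only on $\pm a$ modulo $d$, and

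$$t(a/d)\equiv Ma^2 \pmod d. \tag{2.1}$$

The $q$-order of $\phi$ is $\nu=t(0/1)=s(1)$. If $\phi$ is nonprincipal then every $t(a/d)$ is at least $2$.

For $f\in S_2^2(K(N))$, let $a(n,r,m)$ be the Fourier coefficient at $\left(\begin{smallmatrix} mN&r/2\\ r/2&n\end{smallmatrix}\right)$. We identify this index with $nx^2+rxy+mNy^2$. The Fourier–Jacobi coefficients are

$$\phi_m=\sum_{n,r} a(n,r,m)q^n\zeta^r\in J^{\rm cusp}_{2,mN}.$$

The Fourier coefficients are invariant under the unimodular substitutions $(x,y)\mapsto(dx+Nby,\ ax+cy)$. For $f\in S_2^2(K(N))^{\pm}$ we also have $a(m,r,n)=\pm a(n,r,m)$. The Gritsenko lift $\operatorname{Grit}(\phi)$ of $\phi\in J_{2,N}^{\rm cusp}$ lies in the plus space and has first Fourier–Jacobi coefficient $\phi$. These facts may be found in [PY, §§2–4].

## §3. Paramodular Forms.

The first assertion below is the usual argument with a leading coefficient; compare [IPY]. The second gains one unit in the minus space.

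**3.1 Lemma.** *Let $0\ne f\in S_2^2(K(N))^{\epsilon}$, and let $\phi=\phi_m$ be its first nonzero Fourier–Jacobi coefficient.*

1. *If $\gcd(d,N)=1$, then $t(a/d)\ge m$.*
2. *If $\epsilon=-1$ and $\gcd(d,mN)=1$, then $t(a/d)\ge m+1$.*
3. *In all cases $t(a/d)\ge\gcd(d,mN)$.*

*Proof.* Item 3 follows from (2.1). Suppose $\gcd(d,N)=1$ and choose $b,c$ with $dc-Nab=1$. Let $T=(n,r)$ be in the support of $\phi_m$. The substitution of §2 carries $T$ to an index $(n',r',m')$ with

$$n'=T(d,a)=d(nd+ra)+mNa^2,\qquad r'=r+2Nb(nd+ra)+2mNac.$$

Since $0\neq a(n,r,m)=\epsilon\,a(m',r',n')$, we have $n'\ge m$. This is item 1.

Suppose that $n'=m$ and $\gcd(d,m)=1$. Then $m$ divides $nd+ra$, so $r'\equiv r \pmod{2mN}$. The indices $(m',r')$ and $(n,r)$ of $\phi_m$ have the same discriminant. Hence $a(m',r',m)=a(n,r,m)$, and $\epsilon=1$. ∎

**3.2 Corollary.** *If $\epsilon=-1$ or $m\ge2$, then $\phi_m$ is nonprincipal. If $\epsilon=-1$ and $m\geq 2$, then $t(a/d)\ge3$ for all odd $d$.*

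**3.3 Lemma.** *Suppose that $f\in S_2^2(K(N))^+$ has $\phi_1=0$ and $\phi_2\ne0$. Then $S_2^2(K(2N))^-$ contains a nonzero oldform.*

*Proof.* The level raising operator $\theta_2$ of B. Roberts and R. Schmidt [RS] gives, after scaling, a form $F\in S_2^2(K(2N))$ with Fourier–Jacobi coefficients $\phi_m|V_2$. Here $V_2$ is the index raising operator of [EZ]. Thus

$$a(n,r,m;F)=a(2n,r,m;f)+2a(n/2,r/2,m;f),$$

where coefficients at nonintegral indices are zero. The first Fourier–Jacobi coefficient of $F$ vanishes. That of its Fricke transform $F'$ is $\phi_2$, because $a(1,r,n;F)=a(2,r,n;f)=a(n,r,2;f)$. Hence $F-F'$ is the required form. ∎

## §4. Jacobi Forms.

Throughout this section $0\ne\phi\in J_{2,M}^{\rm cusp}$. For $X=(x,y)\in\mathbb Q^2$ put

$$\begin{aligned}\phi_X(\tau,z)&=e\big(M(x^2\tau+2xz+xy)\big)\,\phi(\tau,z+x\tau+y)\\&=e(Mxy+2Mxz)\sum c(n,r)\,e\big(r(y+z)\big)\,q^{\,n+rx+Mx^2}.\end{aligned}\tag{4.1}$$

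By [EZ, §1] we have $\phi_X|_{2,M}\gamma=\phi_{X\gamma}$ for $\gamma\in \operatorname{SL}_2(\mathbb Z)$. Adding $X'\in\mathbb Z^2$ to $X$ multiplies $\phi_X$ by $e(M\det(X',X))$.

The order of vanishing of $\phi_X$ along $z=0$ therefore depends only on the order $h$ of $X$ in $(\mathbb Q/\mathbb Z)^2$. Call it $\kappa_h$, and let $g_X(\tau)$ be the coefficient of $z^{\kappa_h}$ in $\phi_X$. Then $g_X|_{2+\kappa_h}\gamma=g_{X\gamma}$. Set

$$\Sigma=\sum_{h\ge1}P(h)\kappa_h,\qquad \ell_d=\sum_{j\ge1}\varphi(j)\,\kappa_{dj}.$$

**4.2 Lemma.** *We have $\Sigma\le 2M$, and for every $h$,*

$$\kappa_h\ge \frac{12\,V(h)}{P(h)}-2 .$$

*The second inequality is strict if some $g_X$, with $X$ of order $h$, has a zero in $\mathcal H_1$.*

*Proof.* For general $\tau$, the function $\phi(\tau,\cdot)$ has exactly $2M$ zeros modulo $\mathbb Z\tau+\mathbb Z$, by [EZ, Theorem 1.2]. This gives $\Sigma\le2M$.

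Let $X$ run over the points of order $h$. The product $\prod g_X^{\,h}$ is a nonzero modular form of level one and weight $hP(h)(2+\kappa_h)$. If $x=a/d$, then $g_X$ has $q$-order at least $t(a/d)/d^2$ by (4.1). For $d\mid h$ there are $d\,\varphi(h/d)$ points of order $h$ with first coordinate $a/d$. So the product has $q$-order at least $hV(h)$. The valence formula gives the remaining assertions. ∎

**4.3 Lemma.** *For every $a/d$, the support of $\phi$ contains forms $T_1=(n_1,r_1)$ and $T_2=(n_2,r_2)$ with $T_1(d,a)=T_2(d,a)=t(a/d)$ and $r_1-r_2\ge d\,\ell_d$.*

*Proof.* The forms with $T(d,a)=t(a/d)$ have $r$ in a single class $r_0+d\mathbb Z$, and $r$ determines $n$. Summing over them, write $\sum c(n,r)w^{r}=w^{r_0}Q(w^d)$, where $Q$ is a nonzero Laurent polynomial.

If $\gcd(b,j)=1$, the point $X=(a/d,\ b/(dj))$ has order $dj$. By (4.1), the coefficient of $q^{t(a/d)/d^2}$ in $\phi_X$ is a nonvanishing function of $z$ times $Q(e(b/j+dz))$. This coefficient is divisible by $z^{\kappa_{dj}}$. Hence $Q$ vanishes to order at least $\kappa_{dj}$ at each primitive $j$-th root of unity. So $Q$ has at least $\ell_d$ nonzero roots, and its extreme exponents differ by at least $\ell_d$. ∎

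The next lemma uses the theta block from which Gritsenko, Poor and Yuen [GPY] built their minus form of level $587$. Let $\eta$ be Dedekind's function, let $\vartheta$ be the odd Jacobi theta function, and write $\vartheta_r=\vartheta(\tau,rz)$. Then

$$\Theta=\eta^{-18}\,\vartheta_1^2\vartheta_2^3\vartheta_3^2\vartheta_4^2\vartheta_5^2\vartheta_6^2\vartheta_7\vartheta_8^2\vartheta_9\vartheta_{10}\vartheta_{11}\vartheta_{12}\vartheta_{13}\vartheta_{14}\in J_{2,587}^{\rm cusp}.$$

**4.4 Lemma.** *Let $\phi$ be nonprincipal and put $\mathbf t=\big(t(\tfrac1{15}),t(\tfrac2{15}),t(\tfrac4{15}),t(\tfrac7{15})\big)$. Then $\kappa_{15}\ge1$ in each of the following cases, the inequalities being taken entrywise.*

1. *$M\equiv2\pmod{15}$, and $\mathbf t\ge(17,23,2,8)$ or $\mathbf t\ge(32,8,2,8)$.*
2. *$M\equiv8\pmod{15}$, and $\mathbf t\ge(23,2,8,17)$.*

*Proof.* Let $\Theta'$ be $\Theta(\tau,z)$ in case 1 and $\Theta(\tau,2z)$ in case 2. Its index is congruent to $M$ modulo $15$. It has no zero at a point of order $15$, for any $\tau$. Hence, for $X$ of order $15$, the quotient

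$$u_X(\tau)=\phi_X(\tau,0)/\Theta'_X(\tau,0)$$

is holomorphic on $\mathcal H_1$ and depends only on $X$ modulo $\mathbb Z^2$. Thus $u=u_{(0,1/15)}$ is a function on $X_1(15)$, and the $u_X$ are its expansions at the cusps.

By the product expansion of $\vartheta$, the $q$-order of $\Theta_X(\tau,0)$ is exactly

$$2-\tfrac12\sum_r\{rx\}\big(1-\{rx\}\big),$$

where $r$ runs over the $22$ subscripts and $\{\cdot\}$ is the fractional part. For $x=a/d$, this order multiplied by $d^2$ is as follows.

| $x$ | $0$ | $1/3$ | $1/5$ | $2/5$ | $1/15$ | $2/15$ | $4/15$ | $7/15$ |
|---|---|---|---|---|---|---|---|---|
| $\Theta(\tau,z)$ | 2 | 2 | 2 | 3 | 17 | 8 | 2 | 23 |
| $\Theta(\tau,2z)$ | 2 | 2 | 3 | 2 | 8 | 2 | 23 | 17 |

The first four columns hold the least values of $t(a/d)\geq 2$ allowed by (2.1), so $u$ has no pole at a cusp with $d<15$. Each of the last four columns corresponds to a single cusp, of width $15$. There the order of $u$ is at least one fifteenth of the difference between $t(a/15)$ and the tabulated number.

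In every case of the lemma, these four lower bounds are $1,-1,0,0$ in some order. So $u$ has a zero, and it has at most one pole, which is simple. Since $X_1(15)$ has genus one, $u=0$. ∎

## §5. Vanishing Theorems.

From now on $\phi$ is nonzero and nonprincipal. Then $t(a/d)$ is at least the smallest integer $\geq 2$ that satisfies (2.1). Substituting these values gives a lower bound for $V(h)$, and Lemma 4.2 gives one for $\kappa_h$.

For example, let $M\equiv2\pmod 3$ and $h=9$. Then $s(1)\ge2$, $s(3)\ge\frac43$ and $s(9)\ge\frac29(2+5+8)$. Hence $V(9)\ge12+\frac83+\frac{10}3=18$ and $\kappa_9\ge1$.

**Table 1.** An entry "$v\ [k]$: list" means that $V(h)\ge v$ and $\kappa_h\ge k$ when $M$ modulo $h$ is in the list.

| $h$ | $P(h)$ | bounds |
|---|---|---|
| 1 | 1 | 2 [22]: all |
| 2 | 3 | 3 [10]: 0; 7/2 [12]: 1 |
| 3 | 8 | 16/3 [6]: 2; 6 [7]: 0; 20/3 [8]: 1 |
| 4 | 12 | 6 [4]: 2; 7 [5]: 0, 3; 8 [6]: 1 |
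| 5 | 24 | 10 [3]: 2, 3; 12 [4]: others |
| 6 | 24 | 8 [2]: 2; 12 [4]: 1; 10 [3]: others |
| 7 | 48 | 18 [3]: 0; 16 [2]: others |
| 8 | 48 | 12 [1]: 2; 18 [3]: 1; 14 [2]: others |
| 9 | 72 | 18 [1]: 2, 3, 5, 8; 20 [2]: others |
| 10 | 72 | 16 [1]: 2, 8; 18 [1]: 3, 4, 6, 7; 20 [2]: others |
| 11 | 120 | 26 [1]: all |
| 12 | 96 | 16 [0]: 2; 20 [1]: 3, 6, 8; 22 [1]: others |
| 13 | 168 | 30 [1]: all |
| 14 | 144 | 24 [0]: 2, 4, 8; 26 [1]: others |
| 15 | 192 | 28 [0]: 2, 8; 32 [0]: 3, 5, 12; 36 [1]: others |
| 16 | 192 | 24 [0]: 2, 3, 4, 6, 10, 11; 32 [0]: 8, 12, 14; 34 [1]: others |
| 17 | 288 | 40 [0]: all |
| 18 | 216 | 28 [0]: 2, 3, 8, 14; 38 [1]: 0; 32 [0]: others |
| 19 | 360 | 46 [0]: all |

Let $\Sigma_0(M)$ be the lower bound for $\Sigma$ given by Table 1.

**5.1 Proposition.** *If $M\le706$ and $\Sigma_0(M)\le2M$, then either $M\in\{587,627,635,683,687\}$, or $M=2N$ with $N$ one of*

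$$\begin{gathered}249,\ 271,\ 274,\ 277,\ 286,\ 289,\ 291,\ 295,\ 301,\ 309,\ 310,\ 313,\\ 316,\ 317,\ 319,\ 321,\ 325,\ 326,\ 330,\ 331,\ 334,\ 337,\ 338,\\ 339,\ 340,\ 343,\ 345,\ 346,\ 347,\ 348,\ 349,\ 351,\ 352,\ 353.\end{gathered}$$

*Proof.* By Table 1, $\frac14\Sigma_0(2N)$ is $211$ plus the following terms:

- $0,8,26,28,80$ for $N\equiv1\ (3),\ 6\ (9),\ 3\ (9),\ 2\ (3),\ 0\ (9)$, respectively;
- $12$ if $N\equiv3\ (4)$, $15$ if $N$ is even but not divisible by $8$, and $63$ if $8\mid N$;
- $6$ if $N\equiv\pm2\ (5)$, and $24$ if $5\mid N$;
- $36$ if $N\equiv3,5,6\ (7)$, and $48$ if $7\mid N$;
- $24$ unless $N\equiv1\ (6)$;
- $48$ unless $N\equiv1,4,6,9,10\ (15)$.

For odd $M$, $\frac12\Sigma_0(M)$ is $587$ plus the following terms:

- $0,4,40,56$ for $M\equiv2\ (3),\ 3\ (9),\ 0\text{ or }6\ (9),\ 1\ (3)$, respectively;
- $0,96,102,126$ for $M\equiv3,7,5,1\ (8)$, respectively;
- $48$ unless $M\equiv\pm2\ (5)$;
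- $24$ if $7\mid M$;
- $96$ unless $M\equiv2,3,5,8,12\ (15)$.

Compare the first sum with $N$ for $211\le N\le353$, and the second with $M$ for $587\le M\le705$. ∎

We next show that forms of higher $q$-order have much larger index.

**5.2 Lemma.** *For $\nu\ge3$, $\nu\ge4$ and $\nu\ge5$ we have $2M\ge2476$, $2M\ge4396$ and $2M\ge7636$, respectively. If $M$ is even and $t(a/d)\ge3$ for all odd $d$, then $2M\ge2860$.*

*Proof.* For $h\le19$, $V(h)$ is at least $(\nu-2)\varphi(h)$ plus the smallest bound in row $h$ of Table 1. We also have

$$V(21)>12\nu+6s(3)+2s(7)\ge12\nu+16,$$

and $V(h)>\nu\varphi(h)$ for $h=23,25,29$. For these four values of $h$, $P(h)$ is $384,528,600,840$. Lemma 4.2 now gives the lower bounds of Table 2.

**Table 2.** Multiplicities for higher $q$-order.

| | $\kappa_1,\dots,\kappa_{19}$ | $\kappa_{21},\kappa_{23},\kappa_{25},\kappa_{29}$ | $\Sigma$ |
|---|---|---|---|
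| $\nu\ge3$ | 34, 14, 9, 6, 5, 3, 4, 2, 2, 2, 2, 1, 1, 1, 1, 0, 1, 0, 1 | 0, 0, 0, 0 | 2476 |
| $\nu\ge4$ | 46, 18, 12, 8, 7, 4, 5, 3, 3, 2, 3, 1, 2, 1, 1, 1, 1, 1, 1 | 1, 1, 0, 0 | 4396 |
| $\nu\ge5$ | 58, 22, 15, 10, 9, 5, 7, 4, 4, 3, 4, 2, 3, 2, 2, 1, 2, 1, 2 | 1, 1, 1, 1 | 7636 |

For the last assertion we improve two entries of the first row. The quadratic residues modulo $13$ have sum $39$ and include $1$. The nonresidues have sum $39$ and include $2$. As the values $1$ and $2$ are now forbidden, $s(13)\ge8$; this also holds when $13\mid M$. So $V(13)\ge44$ and $\kappa_{13}\ge2$.

If $M\not\equiv2\pmod 6$, then $V(18)\ge32+6$. If $M\equiv2\pmod6$, then $t(1/3)\ge5$ and $V(18)\ge28+6+4$. In both cases $\kappa_{18}\ge1$. Therefore $\Sigma\ge2476+168+216=2860$. ∎

We also need a bound valid for all $\nu$. Bounds for the $q$-order in terms of the index are the subject of [A] and [LW], and we claim no novelty for this one.

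**5.3 Lemma.** *We have $16\nu^3\le M$.*

*Proof.* Since $12\nu-2\le\kappa_1\le2M$, the number $\delta=\sqrt{\nu/M}$ is at most $\frac12$. For $|x|\le\delta$ and $(n,r)$ in the support,

$$n+rx+Mx^2\ge(\sqrt n-\sqrt M|x|)^2\ge M(\delta-|x|)^2.$$

For large primes $p$ we have $\kappa_p=0$, so $s(p)\le V(p)\le p^2/6$. Now $s(p)/p^2=\frac1p\sum_a t(a/p)/p^2$. Letting $p\to\infty$ gives

$$\frac16\ge\int_{-\delta}^{\delta}M(\delta-|x|)^2\,dx=\frac23\,\nu^{3/2}M^{-1/2}.\qquad∎$$

**5.4 Theorem.** *For $N\le353$, a form in $S_2^2(K(N))^+$ with $\phi_1=\phi_2=0$ is zero. For $N\le706$, a form in $S_2^2(K(N))^-$ with $\phi_1=0$ is zero.*

*Proof.* Suppose not, and let $\phi_m$ be the first nonzero coefficient. It is nonprincipal, of index $M=mN$.

In the plus space, $\nu\ge m\ge3$ by Lemma 3.1, and $m\le4$ by Lemma 5.3. For $m=3$ we have $2M\le2118$, and for $m=4$ we have $2M\le2824$. Both contradict Lemma 5.2.

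In the minus space, $m\ge2$ and $\nu\ge m+1$. Lemma 5.3 gives $16(m+1)^3\le706m$, so $m\le5$. For $m=2$ we have $2M\le2824$, and the last assertion of Lemma 5.2 applies by Corollary 3.2. For $m=3$ we have $2M\le4236$. For $m=4$ or $5$ we have $2M\le7060$. Each case contradicts Lemma 5.2. ∎

## §6. The classification in weight two.

Proposition 5.1 leaves $39$ indices. We treat them with Lemma 4.3, in the following form.

Let $t\equiv Ma^2\pmod d$, and write $\rho=-r$. From the identity

$$4M\,T(d,a)=(d\rho-2Ma)^2+d^2(4Mn-\rho^2),$$

the positive definite forms with $T(d,a)=t$ correspond to the set

$$C(a/d,t)=\Big\{\rho\in\mathbb Z:\ a\rho\equiv\frac{Ma^2-t}{d}\ (\mathrm{mod}\ d),\quad (d\rho-2Ma)^2<4Mt\Big\}. \tag{6.1}$$

This is an arithmetic progression with difference $d$. When $t\le d^2$, the same identity gives $n=\lfloor\rho^2/4M\rfloor+1$. The form then depends on $\rho$ alone, and we call it $T_\rho$. We say that $\rho$ is *struck* once $T_\rho$ is known to lie outside the support of $\phi$.

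**6.2 Lemma.** *Let $d\ge3$, $t\le d^2$ and $t\equiv Ma^2 \pmod d$, and suppose that $t(a/d)\ge t$. Suppose that the unstruck members of $C(a/d,t)$ lie among at most $\ell_d$ consecutive terms. Then $t(a/d)\ge t+d$, and every member of $C(a/d,t)$ may be struck.*

*Proof.* Lemma 4.3 excludes $t(a/d)=t$. Now use (2.1). ∎

Since $t(-a/d)=t(a/d)$, each application raises our lower bound for $s(d)$ by $2$. It therefore raises the bound for $V(h)$ by $2\varphi(h/d)$ whenever $d\mid h$. This may raise $\kappa_h$, and with it some of the $\ell_d$.

The case $d=1$ gives a contradiction at once.

**6.3 Lemma.** *Let $L$ be the number of integers $\rho$ with $\rho^2<8M$. If $M\le706$, then $\ell_1<L$.*

*Proof.* Lemma 5.2 gives $\nu=2$. Apply Lemma 4.3 to $0/1$. ∎

**Example.** Let $M=618$. Table 1 gives $\Sigma_0=1044$ and $\ell_{11},\ell_{12},\ell_{13}\ge1$. It also gives $V(14)\ge24$ and $V(15)\ge32$. The initial bounds for $t(1/d)$, for $d=11,\dots,15$, are $2,6,7,2,3$. The corresponding sets (6.1) are

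$$\{111\},\quad\{99,111\},\quad\{86,99\},\quad\{86\},\quad\{86\}.$$

The first three applications of Lemma 6.2 strike $111$, $99$ and $86$ in turn. The last two sets then have no unstruck member. So $V(14)\ge26$ and $V(15)\ge34$, whence $\kappa_{14},\kappa_{15}\ge1$. Now $\Sigma\ge1044+144+192>2M$, a contradiction.

*Proof of Theorem 1.3.* By Lemma 4.2, a nonzero nonprincipal form has one of the indices of Proposition 5.1. For the $33$ indices not named in the theorem, the Appendix derives a contradiction as in the Example.

Suppose that the space has dimension at least two for one of

$$M=498,\ 554,\ 587,\ 590,\ 698,\ 706 .$$

Take $h=14,14,1,15,12,1$, respectively. In each case the entry $v\ [k]$ of Table 1 satisfies $k=12v/P(h)-2$. Fix $X$ of order $h$. Choose $\phi\neq0$ in the space so that the coefficient of $z^k$ in $\phi_X$ vanishes at $\tau=i$. By the strict inequality in Lemma 4.2, this $\phi$ has $\kappa_h\ge k+1$.

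For $M=498,554,587,706$ we obtain

$$\Sigma\ge972+144,\quad 1060+144,\quad 1174+1,\quad 1412+1,$$

respectively, and each bound exceeds $2M$. For $M=590$ and $698$ the contradiction is given in the last two rows of Table 3. ∎

*Proof of Theorems 1.1 and 1.2.* Let $N\le706$. By Corollary 3.2 and Theorem 5.4, the map $f\mapsto\phi_1$ embeds $S_2^2(K(N))^-$ in the nonprincipal forms of index $N$. Theorem 1.3 gives the upper bounds in Theorem 1.2. In particular, the minus space is zero for $N\le353$.

Let $N\le353$. The plus space is the direct sum of the Gritsenko lifts and the space $W$ of plus forms with $\phi_1=0$. By the same two results, $f\mapsto\phi_2$ embeds $W$ in the nonprincipal forms of index $2N$. Hence $W=0$ unless $N\in\{249,277,295,349,353\}$, and in those cases $\dim W\le1$.

At these five levels $W\ne0$, because a nonlift exists by [PY], [PSY1] and [PSY2]. This proves Theorem 1.1. A generator of $W$ has $\phi_2\ne0$, so Lemma 3.3 provides a nonzero old minus form of level $2N$. Finally, $S_2^2(K(587))^-\ne0$ by [GPY]. This proves Theorem 1.2. ∎

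## §7. Appendix: The remaining indices.

For six indices, Table 1 already contradicts Lemma 6.3.

| $M$ | 627 | 634 | 635 | 652 | 660 | 676 |
|---|---|---|---|---|---|---|
| $\ell_1\ge$ | 144 | 144 | 144 | 146 | 146 | 150 |
| $L$ | 141 | 143 | 143 | 145 | 145 | 147 |

The other indices are in Table 3. Each row starts from the bounds of Table 1 and is read from left to right.

- An entry "$a/d:t\ \{\dots\}$" is an application of Lemma 6.2. Here $t$ is the current lower bound for $t(a/d)$, and the braces hold the whole set (6.1), struck members included.
- An arrow records new lower bounds for the $\kappa_h$.
- The letter E is an application of Lemma 4.4.
- A dagger marks a $\rho$ that is struck from the start, because $T_\rho(d,a)=1$ for the pair $(d,a)$ listed after the table.
- The last column gives the contradiction: $\Sigma>2M$, or $\ell_1\ge L$.

**Table 3.**

| $M$ | $\Sigma_0$ | steps | result |
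|---|---|---|---|
| 542 | 1036 | 1/7:3 {147,154,161} → $\kappa_7\ge3$ | $\ell_1\ge132$, $L=131$ |
| 548 | 1000 | 1/13:2 {81}; 1/12:8 {81,93}; 1/11:9 {93,104}; 1/10:8 {104,114}; 3/10:2 {331} → $\kappa_{10}\ge2$; 2/5:2 {429,…,449} → $\kappa_5\ge4$ | $\ell_1\ge134$, $L=133$ |
| 572 | 1144 | 2/9:2 {253} → $\kappa_9\ge2$ | $\Sigma\ge1216$ |
| 578 | 844 | 5/12:2 { } → $\kappa_{12}\ge1$; 1/9:2 {127} → $\kappa_9\ge2$; 2/7:2 {326,333} → $\kappa_7\ge3$, $\kappa_{14}\ge1$ | $\Sigma\ge1204$ |
| 582 | 1092 | 1/4:2 {277,…,305} → $\kappa_4\ge6$ | $\ell_1\ge138$, $L=137$ |
| 602 | 1036 | 1/13:4 {98}; 1/12:2 {98} → $\kappa_{12}\ge1$; 5/11:2 {542,553†}; 4/9:2 {533,542} → $\kappa_9\ge2$; 2/9:5 {264,273}; 3/14:14 {250,264}; 1/5:2 {230,…,250} → $\kappa_5\ge4$ | $\Sigma\ge1228$ |
| 618 | 1044 | the Example in §6 | $\Sigma\ge1380$ |
| 620 | 1096 | 5/14:2 { } → $\kappa_{14}\ge1$; 2/7:2 {345,352,359} → $\kappa_7\ge3$ | $\Sigma\ge1288$ |
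| 626 | 1204 | 1/15:11 {86}; 1/14:10 {86,100}; 1/12:2 {100} → $\kappa_{12}\ge1$ | $\Sigma\ge1300$ |
| 632 | 1000 | 1/9:2 {133†,142} → $\kappa_9\ge2$; 1/10:2 {123,133}; 1/11:5 {112,123}; 1/12:8 {100,112}; 1/13:8 {87,100}; 1/14:2 {87} → $\kappa_{14}\ge1$; 1/7:2 {174,181,188} → $\kappa_7\ge3$ | $\ell_1\ge144$, $L=143$ |
| 638 | 892 | 1/12:2 {101†} → $\kappa_{12}\ge1$; 4/9:2 {567} → $\kappa_9\ge2$; 5/12:2 {537}; 3/7:2 {537,544,551} → $\kappa_7\ge3$, $\kappa_{14}\ge1$; 7/16:14 {551,567} → $\kappa_{16}\ge1$ | $\Sigma\ge1444$ |
| 642 | 1116 | 7/15:3 { } → $\kappa_{15}\ge1$ | $\Sigma\ge1308$ |
| 650 | 1084 | 1/9:2 {144} → $\kappa_9\ge2$; 1/14:6 {88}; 1/15:5 {88} → $\kappa_{15}\ge1$ | $\Sigma\ge1348$ |
| 662 | 892 | 5/14:2 { } → $\kappa_{14}\ge1$; 2/7:2 {371,378,385} → $\kappa_7\ge3$; 1/7:4 {178,…,199}; 2/15:8 {178}; 1/14:4 {89}; 1/15:2 {89}; E → $\kappa_{15}\ge1$; 3/13:4 {300,313†}; 2/9:2 {291,300} → $\kappa_9\ge2$ | $\Sigma\ge1348$ |
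| 668 | 1144 | 1/13:5 {103}; 1/14:10 {89,103}; 1/15:8 {89}; 7/15:2 { }; E → $\kappa_{15}\ge1$; 2/5:2 {522,…,547} → $\kappa_5\ge4$ | $\Sigma\ge1360$ |
| 674 | 1060 | 1/14:2 { } → $\kappa_{14}\ge1$; 1/15:14 {89}; 1/14:16 {89,103}; 1/13:11 {103,116}; 1/12:2 {116} → $\kappa_{12}\ge1$; 1/11:3 {116,127}; 1/10:4 {127,137} → $\kappa_{10}\ge2$ | $\Sigma\ge1372$ |
| 678 | 1164 | 1/13:2 {104}; 1/14:6 {90,104}; 1/15:3 {90} → $\kappa_{15}\ge1$; 2/5:2 {531,…,556} → $\kappa_5\ge4$ | $\Sigma\ge1380$ |
| 680 | 1096 | 5/14:4 {492†} → $\kappa_{14}\ge1$; 1/13:4 {104}; 1/14:8 {90,104}; 1/15:5 {90} → $\kappa_{15}\ge1$ | $\Sigma\ge1432$ |
| 683 | 1174 | 2/7:2 {384,391,398} → $\kappa_7\ge3$; 1/13:7 {104}; 1/12:11 {104,116,128†}; 1/10:3 {128,138} → $\kappa_{10}\ge2$; 1/11:12 {116,127,138}; 1/14:11 {90,104}; 1/13:20 {90,103,116}; 1/12:23 {103,115,127} → $\kappa_{12}\ge2$ | $\Sigma\ge1390$ |
| 686 | 1300 | 1/15:11 {90}; 1/14:14 {90,104}; 1/13:10 {104,117}; 1/12:2 {117} → $\kappa_{12}\ge1$ | $\Sigma\ge1396$ |
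| 687 | 1374 | 3/7:2 {579,586,593} → $\kappa_7\ge3$ | $\Sigma\ge1422$ |
| 690 | 1332 | 1/14:4 {105†} → $\kappa_{14}\ge1$ | $\Sigma\ge1476$ |
| 692 | 1144 | 1/13:3 {105}; 1/14:6 {91,105}; 1/15:2 {91}; 1/12:8 {105,117}; 1/13:16 {91,104,117}; 1/14:20 {90,104}; 1/15:17 {90,105}; E → $\kappa_{15}\ge1$; 1/5:2 {263,…,288} → $\kappa_5\ge4$; 2/5:3 {539,…,569} → $\kappa_5\ge5$, $\kappa_{10}\ge2$ | $\Sigma\ge1456$ |
| 694 | 1316 | 1/15:4 {91}; 1/13:5 {105}; 1/14:8 {91,105} → $\kappa_{14}\ge1$ | $\Sigma\ge1460$ |
| 696 | 1392 | 1/15:6 {91}; 1/16:8 {91} → $\kappa_{16}\ge1$ | $\Sigma\ge1584$ |
| 702 | 1308 | 1/14:2 { } → $\kappa_{14}\ge1$ | $\Sigma\ge1452$ |
| 704 | 1408 | 5/14:2 { } → $\kappa_{14}\ge1$ | $\Sigma\ge1552$ |
| 590 | 988 | assume $\kappa_{15}\ge1$; 1/15:5 {84}; 1/14:2 {84} → $\kappa_{14}\ge1$ | $\Sigma\ge1324$ |
| 698 | 988 | assume $\kappa_{12}\ge1$; 5/12:2 {586}; 3/7:3 {586,…,607} → $\kappa_7\ge3$; 1/12:2 {118}; 1/13:9 {105,118}; 1/14:12 {91,105}; 1/15:8 {91}; 7/15:2 { }; E → $\kappa_{15}\ge1$; 2/5:2 {544,…,569} → $\kappa_5\ge4$; 1/5:3 {264,…,294} → $\kappa_5\ge5$, $\kappa_{10}\ge2$ | $\Sigma\ge1444$ |

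The daggered forms, for $M=602,632,638,662,680,683,690$, take the value $1$ at

$$(d,a)=(13,6),\ (19,2),\ (13,1),\ (17,4),\ (11,4),\ (11,1),\ (13,1),$$

respectively.

## References

[A] H. Aoki, *On the upper bound of the orders of Jacobi forms*, MR4462442.

[AIP] H. Aoki, T. Ibukiyama, C. Poor, *Formal series of Jacobi forms*, arXiv:2412.18746.

[BK] A. Brumer, K. Kramer, *Paramodular abelian varieties of odd conductor*, Trans. Amer. Math. Soc. 366 (2014).

[BPY] J. Breeding, C. Poor, D. S. Yuen, *Computations of spaces of paramodular forms of general level*, J. Korean Math. Soc. 53 (2016).

[BS] A. R. Booker, A. V. Sutherland, *L-functions from nothing*, arXiv:2612.02193.

[EZ] M. Eichler, D. Zagier, *The theory of Jacobi forms*, Progress in Mathematics 55, Birkhäuser, 1985.

[GPY] V. Gritsenko, C. Poor, D. S. Yuen, *Antisymmetric paramodular forms of weights 2 and 3*, arXiv:1609.04146.

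[GSZ] V. Gritsenko, N.-P. Skoruppa, D. Zagier, *Theta blocks*, arXiv:1907.00188.

[IPY] T. Ibukiyama, C. Poor, D. S. Yuen, *Jacobi forms that characterize paramodular forms*, Abh. Math. Semin. Univ. Hambg. 83 (2013).

[LW] J. Li, H. Wang, *On the vanishing order of Jacobi forms at infinity*, arXiv:2506.16083.

[PSY1] C. Poor, J. Shurman, D. S. Yuen, *Siegel paramodular forms of weight 2 and squarefree level*, Int. J. Number Theory 13 (2017), 2627–2652.

[PSY2] C. Poor, J. Shurman, D. S. Yuen, *Nonlift weight two paramodular eigenform constructions*, arXiv:1805.04137.

[PY] C. Poor, D. S. Yuen, *Paramodular cusp forms*, Math. Comp. 84 (2015), 1401–1438; arXiv:0912.0049.

[RS] B. Roberts, R. Schmidt, *On modular forms for the paramodular groups*, in Automorphic Forms and Zeta Functions, World Scientific, 2006, 334–364.
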